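\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ree{Re}
\def\d{{\rm d}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\II{\mathrm{II}}
\def\cA{\mathcal{A}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\bom{\overline{\omega}}

\begin{document}

\title{Coupled flows of totally real submanifolds in every dimension:\\ existence and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
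\maketitle

\begin{abstract}
Lotay and Pacini showed that the Maslov flow of a totally real submanifold, coupled with symplectic curvature flow, preserves the pull-back of the symplectic form, provided a solution exists. We add to the velocity a multiple of the part of the mean curvature vector which is symplectically orthogonal to the submanifold. The corrected flow has the same conservation law and is the Maslov flow on Lagrangians. We prove that it has a unique short-time solution from every compact totally real submanifold, in every dimension. If the multiple is normalised by an $L^2$ norm, the flow also keeps the stationary points of the Maslov flow and decreases the $J$-volume in K\"ahler manifolds. It then converges near every critical point in a K\"ahler--Einstein manifold of non-positive Ricci curvature. In dimension at least three we show that no local quasilinear second order flow has all these properties.
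\end{abstract}

\section{Introduction}

Mean curvature flow preserves Lagrangian submanifolds of a K\"ahler manifold if the ambient metric moves by K\"ahler--Ricci flow \cite{Smo}. Lotay and Pacini \cite{LP} traced this fact to a structure carried by every totally real immersion $\iota:L^n\to M^{2n}$ into an almost K\"ahler manifold: its Maslov form $\xi$ is a canonical primitive of the pull-back of the Chern--Ricci form. Their \emph{Maslov flow} moves $L$ with velocity $-J\xi^\sharp$. Their main theorem \cite[Theorem 6.1]{LP} says that, if $M$ moves by the symplectic curvature flow (SCF) of Streets--Tian \cite{ST}, then $\omega=\iota^*\bom$ is constant in time.

\paragraph{The existence problem.}
That theorem assumes that a solution is given, and the equation is very degenerate. Existence is proved in \cite[$\S$7]{LP} in two situations, both with $M$ static. One is that of Lagrangian initial data under an Einstein condition. The other concerns a modified equation, which depends on a foliation chosen near the initial submanifold. Coupling with SCF is left open there even for the modified equation.

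One would like a geometric flow which has the formal properties of the Maslov flow and can be started from every compact totally real submanifold. The purpose of this paper is to construct such a flow, and to identify what must be given up in return.

\paragraph{The correction.}
The conservation law uses only one property of the velocity $Z$, namely
\begin{equation}\label{constraint.eq}
\iota^*(Z\lrcorner\bom)=\xi .
\end{equation}
This fixes $Z$ modulo the symplectic orthogonal $TL^\omega$ of $TL$. The Maslov velocity is the solution of \eqref{constraint.eq} which is pointwise closest to zero. The solution closest to the mean curvature vector $H$ is $-J\xi^\sharp+H^\omega$, where $H^\omega$ is the orthogonal projection of $H$ to $TL^\omega$. We study the family
\begin{equation}\label{flow.eq}
\frac{\partial\iota}{\partial t}=-J\xi^\sharp+\kappa H^\omega ,
\end{equation}
which reduces to the Maslov flow when $\kappa=0$. We take $\kappa$ to be either a positive constant, which gives the \emph{local flow}, or a number depending on $L^2$ norms of $\xi$ and $H$, which gives the \emph{normalised flow}; see Definition \ref{flow.dfn}. Both are invariant under reparametrization, and both equal the Maslov flow on Lagrangians.

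\paragraph{Results on coupled flows.}
Our main result is Theorem \ref{main.thm}.
\begin{itemize}
\item In every dimension, and along every solution of SCF, each of the two flows has a unique short-time solution from every compact totally real immersion. This solution preserves $\omega$ pointwise.
\item In a compact manifold the local flow continues as long as the submanifold stays uniformly totally real and its second fundamental form is bounded in $C^1$, cf.~Proposition \ref{cont.prop}.
\item The normalised flow has exactly the stationary points of the Maslov flow, and its velocity can be taken arbitrarily close to the Maslov velocity in relative $L^2$ norm. In a fixed K\"ahler manifold it decreases the $J$-volume, cf.~Proposition \ref{monotone.prop}.
\end{itemize}
Equation \eqref{flow.eq} is not parabolic, even modulo reparametrization, because the new diffusion vanishes wherever $\omega$ does. The proof works because the harmful first order terms vanish there at the same rate.

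\paragraph{Results within K\"ahler--Einstein manifolds.}
Theorem \ref{stab.thm} shows that, when the Einstein constant is non-positive, every compact critical point of the $J$-volume is stable. From nearby data the normalised flow exists for all time and converges smoothly and exponentially. In particular a small non-Lagrangian perturbation of a special Lagrangian flows to a special totally real submanifold with the same $\omega$. This is the behaviour expected of the Maslov flow in \cite[$\S$9.2]{LP}.

\paragraph{Conclusions on local flows.}
The local flow need not fix special totally real submanifolds, while the normalised flow involves a non-local number. Theorem \ref{nogo.thm} shows that a compromise of this kind is necessary when $n\geq3$. Every natural quasilinear second order flow which satisfies \eqref{constraint.eq}, and does not move a submanifold where $\xi$ vanishes, is linearly ill-posed.

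\paragraph{Open problems.}
Our existence results are for the corrected flows. We do not solve the nonlinear Cauchy problem with $\kappa=0$ for non-Lagrangian data. Theorem \ref{nogo.thm} does not cover local flows which are fully nonlinear or of higher order. The long-time behaviour far from critical points is also open.

\paragraph{Relation to previous literature.}
The $J$-volume and special totally real submanifolds go back to Borrelli \cite{Bor}. The formulae in $\S$\ref{review.ss} are from \cite{LP,LP2}. Smoczyk--Wang \cite{SW} studied a parabolic flow which agrees with the Maslov flow on Lagrangians, but which does not have its conservation law on totally real submanifolds. Dwivedi--Pindiprolu \cite{DP} select a compatible velocity closest to $H$, in the $L^2$ sense, for coassociative submanifolds. Their problem reduces to a finite-dimensional one.

Absorbing first order terms into a degenerate diffusion is a classical idea \cite{OR}. Our correction resembles Moffatt's magnetic relaxation, with $\omega$ in the role of the magnetic field, whose local theory was developed by Beekie--Friedlander--Vicol \cite{BFV}.

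Convergence of mean curvature flow to a minimal Lagrangian was proved by Li \cite{Li} for almost minimal Lagrangian data. Collins--Jacob--Lin \cite{CJL} extended this to almost minimal, almost Lagrangian data with $[\omega]=0$. Their smallness condition is quantitative and involves fewer derivatives than ours. Theorem \ref{stab.thm} concerns a different flow, needs no condition on $[\omega]$, and includes critical points which are far from Lagrangian.

\paragraph{Summary.}
\begin{itemize}
\item In $\S$\ref{flow.s} we define the flows and derive their formal properties.
\item In $\S$\ref{energy.s} we prove energy estimates without loss of derivatives.
\item In $\S$\ref{exist.s} we deduce existence, uniqueness and the continuation criterion.
\item In $\S$\ref{stab.s} we prove stability in K\"ahler--Einstein manifolds.
\item In $\S$\ref{nogo.s} we prove the obstruction for local flows.
\end{itemize}

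\section{The corrected Maslov flow}\label{flow.s}

\subsection{Review of totally real geometry}\label{review.ss}

Let $(M^{2n},J,\overline g,\bom)$ be almost K\"ahler, with $\bom=\overline g(J\cdot,\cdot)$, Levi-Civita connection $\overline\nabla$ and Chern connection $\widetilde\nabla$. Let $\varrho$ be the Chern--Ricci form, which is $\frac12\widetilde P$ in the notation of \cite{LP}. It is the Ricci form if $M$ is K\"ahler. Throughout, $L$ is a compact connected oriented $n$-manifold without boundary.

An immersion $\iota:L\to M$ is \emph{totally real} if $\iota^*TM=TL\oplus JTL$. We write $\pi_J$ for the projection to the second summand, $g=\iota^*\overline g$, $\omega=\iota^*\bom$, $\nabla$ for the Levi-Civita connection of $g$ and $\II$ for the second fundamental form. The bundle $\iota^*K_M$ has a unique unit section $\Omega_J$ which restricts to a positive volume form $\vol_J=\rho_J\vol_g$ on $L$. Its integral is the \emph{$J$-volume} $\Vol_J$. The \emph{Maslov form} $\xi$, written $\xi_J$ in \cite{LP}, is defined by $\widetilde\nabla\Omega_J=i\xi\otimes\Omega_J$.

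All integrals and divergences are taken with respect to $\vol_J$, and $\|\cdot\|$ is the $L^2$ norm defined by $g$ and $\vol_J$. We use three known facts.

\begin{itemize}
\item By \cite[Propositions 4.3--4.5]{LP}, the velocity $H_J+T_J$ of the Maslov flow is $-J\xi^\sharp$, and
\begin{equation}\label{dxi.eq}
\xi(X)=\tr_L(J\pi_J\widetilde\nabla_X),\qquad \d\xi=\iota^*\varrho .
\end{equation}
\item By \cite[$\S$4]{LP2}, if $\iota$ varies with velocity $Z=X+JY$, where $X,Y$ are tangent, then
\begin{equation}\label{varxi.eq}
\delta\xi=\d\big(\xi(X)-\Div Y+\ell(Y)\big)+\iota^*(Z\lrcorner\varrho).
\end{equation}
Here $\ell$ is a $1$-form determined pointwise by the tangent plane and the torsion of $\widetilde\nabla$. It vanishes if $M$ is K\"ahler.
\item By \cite[$\S$5.1]{LP}, if $M$ is K\"ahler then $\delta\Vol_J=\int\xi(Y)$. Thus the critical points are the immersions with $\xi=0$. If $\varrho=\lambda\bom$ with $\lambda\neq0$, these are the minimal Lagrangians. In a Calabi--Yau manifold they are the \emph{special totally real} submanifolds \cite[$\S$9.1]{LP}.
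\end{itemize}

SCF is an evolution of almost K\"ahler structures, with short-time existence on compact manifolds \cite{ST}. We use only its equation for the symplectic form,
\begin{equation}\label{SCF.eq}
\frac{\partial\bom}{\partial t}=-\varrho+\lambda\bom .
\end{equation}
Here $\lambda=0$ for SCF itself, and other constants give its normalised versions. A K\"ahler--Einstein structure with $\varrho=\lambda\bom$ is a static solution.

\subsection{Definition and first properties}

Define a skew endomorphism $A$ of $TL$ by $g(AX,Y)=\omega(X,Y)$. Then $AX$ is the tangential part of $JX$, so $|AX|\leq|X|$, and
\begin{equation}\label{hook.eq}
\iota^*\big((X+JY)\lrcorner\bom\big)=(AX-Y)^\flat .
\end{equation}
Hence $TL^\omega=(JTL)^\perp=\{X+JAX:X\in TL\}$, and the orthogonal projection of $X\in TL$ to this space is $X+JAX$.

Define tangent vector fields $h$ and $b$ by
$$\pi_JH=Jh,\qquad b=Ah .$$
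Since $H$ is normal, $H=Jh-b$. It follows that $H^\omega=-b-JAb$ and $|H^\omega|\leq|H|\leq|h|$. So \eqref{flow.eq} reads
\begin{equation}\label{flow2.eq}
\frac{\partial\iota}{\partial t}=-\kappa b+J\cY,\qquad \cY=-\xi^\sharp-\kappa Ab .
\end{equation}

\begin{dfn}\label{flow.dfn}
The \emph{local flow} is \eqref{flow.eq} with a constant $\kappa>0$. The \emph{normalised flow} is \eqref{flow.eq} with
\begin{equation}\label{kappa.eq}
\kappa=\frac{\epsilon\,\|\xi\|^{3/2}}{1+\|\xi\|^2+\|h\|^2},
\end{equation}
for a fixed $\epsilon\in(0,1]$. If the ambient structure depends on $t$, all quantities are computed using the structure at time $t$. A \emph{solution} is a family of totally real immersions which is $C^1$ in $t$ with values in $C^\infty(L,M)$.
\end{dfn}

The exponent $\frac32$ is a convenience. What matters is that it lies strictly between $1$ and $2$.

\begin{prop}\label{conserve.prop}
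Suppose that the ambient structure satisfies \eqref{SCF.eq} and that $\iota_t$ solves \eqref{flow.eq}, for any function $\kappa$. Then $\iota_t^*\bom_t=e^{\lambda t}\iota_0^*\bom_0$.
\end{prop}

\begin{proof}
By \eqref{hook.eq} the velocity satisfies \eqref{constraint.eq}. As in \cite[Theorem 6.1]{LP}, Cartan's formula and \eqref{dxi.eq} give $\partial_t\omega=\d\xi-\iota^*\varrho+\lambda\omega=\lambda\omega$.
\end{proof}

\begin{prop}\label{monotone.prop}
The velocity $Z$ of the normalised flow satisfies $\|Z+J\xi^\sharp\|\leq\frac\epsilon2\|\xi\|$. It vanishes identically if and only if $\xi$ does. In a fixed K\"ahler manifold,
$$\frac{\d}{\d t}\Vol_J\leq-\Big(1-\frac\epsilon2\Big)\|\xi\|^2 .$$
\end{prop}

\begin{proof}
We have $2\|\xi\|^{1/2}\|h\|\leq\|\xi\|+\|h\|^2\leq1+\|\xi\|^2+\|h\|^2$, so $\kappa\|h\|\leq\frac\epsilon2\|\xi\|$. This gives the first claim. The second follows from the first and \eqref{constraint.eq}. For the third, use $\frac{\d}{\d t}\Vol_J=-\|\xi\|^2-\kappa\int\xi(Ab)$ and $|Ab|\leq|h|$.
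\end{proof}

\section{Energy estimates}\label{energy.s}

In this section the ambient structure is any smooth family of almost K\"ahler structures.

\subsection{The flow as an equation for sections}

Fix a smooth totally real immersion $\iota_\circ$. Using the ambient structure at the initial time, set $\Phi(x,v)=\exp_{\iota_\circ(x)}(J\iota_{\circ*}v)$ for $v\in T_xL$. This is a local diffeomorphism near the zero section of $TL$. For a section $u$ of $TL$ let $\iota_u(x)=\Phi(x,u(x))$. Choose a closed $C^1$ ball $\cU$ about $0$ such that $\iota_u$ is a totally real immersion, transverse to the fibres, for all $u\in\cU$ and small $t$.

When $u$ varies in the direction $w$, the immersion $\iota_u$ varies with velocity $Qw+JPw$. This defines endomorphisms $P,Q$ of $TL$, with $P$ invertible. Set
$$S\eta=P^{-1}\eta^\sharp,\qquad \beta=b\lrcorner\omega,\qquad \chi=\xi+\kappa\beta .$$
By \eqref{flow2.eq}, a family $\iota_u\circ\varphi$, where $\varphi=\varphi_t$ is a family of diffeomorphisms of $L$, solves \eqref{flow.eq} if and only if
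\begin{equation}\label{graph.eq}
\partial_tu=F:=-S\chi,\qquad \partial_t\varphi=-(\kappa b+QF)\circ\varphi .
\end{equation}
Any solution starting $C^1$-close to $\iota_\circ$ has this form for a short time. The second equation is an ODE once $u$ is known, so it suffices to study the first. We use the inner product
$$(v,w)_u=\int g(Pv,Pw),\qquad\text{for which}\qquad (S\eta,w)_u=\int\eta(Pw).$$

\paragraph{Notation.}
Let $D$ be the Levi-Civita connection of a fixed metric on $L$, with Sobolev norms $\|\cdot\|_s$. The norms $\|\cdot\|_0$ and $\|\cdot\|$ are uniformly equivalent for $u\in\cU$. Fix finitely many vector fields $e_i$ which span every tangent space. For $I=(i_1,\dots,i_s)$ put $D_I=D_{e_{i_1}}\cdots D_{e_{i_s}}$, $w_I=D_Iu$ and $Y_I=Pw_I$. For $s\geq3$ set
$$N_s=1+\|u\|_s,\qquad E_s=1+\sum_{|I|=s}(w_I,w_I)_u,\qquad \cA_s^2=\sum_{|I|=s}\|A\nabla Y_I\|^2 .$$
We also set
\begin{equation}\label{m.eq}
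\sigma=\|A\|_{C^2}+\|h\|_{C^1},\qquad m=\kappa\sigma+\|\xi\|_{C^1}+\kappa^{-1}\|\xi\|_{C^0}^2 .
\end{equation}
We allow $\kappa=0$ only when $\xi\equiv0$, and then $m=0$.

The positive constants $c,C$ may depend on $s$, on the fixed data, and on upper bounds for $\kappa$ and $\|u\|_{C^3}$. A constant written $C_0$ is in addition \emph{independent of $s$}. We write $O(K)$ for a term of $L^2$ norm at most $CK$, and $D\,O(K)$ for a sum of first derivatives of such terms. Note that $\sigma\leq C$. By interpolation, $E_s$ is comparable to $N_s^2$, and $N_{s-1}^2\leq\eta E_s+C(\eta)$ for every $\eta>0$.

A tensor on $L$ is \emph{of first order} if it is a smooth function of $(t,x,u,Du)$. Examples are $g$, $\omega$, $A$, $P$, $Q$, $S$ and $\iota_u^*\varrho$. It is \emph{quasilinear} if it equals $a^{jk}D_jD_ku+a$ with $a^{jk},a$ of first order. Examples are $\xi$, $h$, $b$ and $\beta$. We write $q'w$ for the derivative of a tensor $q$ with respect to $u$ in the direction $w$.

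We use Moser's inequalities \cite[Chapter 13, $\S$3]{Tay}. These are the bound $\|\phi(f)\|_s\leq C(1+\|f\|_s)$ for smooth $\phi$ and bounded $f$, and
$$\big\||D^jf_1|\,|D^kf_2|\big\|_0\leq C\big(\|f_1\|_{C^0}\|f_2\|_s+\|f_1\|_s\|f_2\|_{C^0}\big),\qquad j+k\leq s .$$
If $|I|=s$ and $|I'|=s-1$, they give
\begin{align}
&\|q\|_{s-1}\leq CN_s,\quad D_Iq=q'w_I+O(N_s) &&\text{if $q$ is of first order},\label{M1.eq}\\
&\|q\|_{s-2}\leq CN_s,\quad D_{I'}q=a^{jk}D_jD_kw_{I'}+O(N_s) &&\text{if $q$ is quasilinear},\label{M2.eq}
\end{align}
and, for any contraction $f_1f_2$,
\begin{equation}\label{M3.eq}
D_I(f_1f_2)=(D_If_1)f_2+f_1D_If_2+O\big(\|f_1\|_{C^1}\|f_2\|_{s-1}+\|f_1\|_{s-1}\|f_2\|_{C^1}\big).
\end{equation}

\subsection{The first order terms}

By \eqref{varxi.eq}, the second order part of $\xi'w$ is that of $-\d\Div Y$, where $Y=Pw$. Since $Jh$ is the trace of $\pi_J\overline\nabla\d\iota$, the second order part of $h'w$ is $g^{jk}PD_jD_kw$. The principal symbol of $F$, acting on $Y$, is therefore
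\begin{equation}\label{symbol.eq}
Y\mapsto\zeta(Y)\zeta^\sharp-\kappa|\zeta|^2A^2Y .
\end{equation}
This is symmetric and non-negative. It controls $\Div Y$ and $\kappa^{1/2}A\nabla Y$, but not $\nabla Y$. The next lemma shows that these two quantities are enough.

\begin{lem}\label{first.lem}
Let $w$ be a section of $TL$. Put $Y=Pw$ and $[w]=\|w\|+\|\Div Y\|$.
\begin{itemize}
\item[(a)] For every $1$-form $\eta$,
$$\big|((S'w)\eta,w)_u\big|\leq C\|w\|\big(\|\eta\|_{C^1}[w]+\|\eta\|_{C^0}\|A\nabla Y\|\big).$$
\item[(b)] We have $\big|\int(\omega'w)(b,Y)\big|\leq C\sigma\|w\|\big([w]+\|A\nabla Y\|\big)$.
\item[(c)] If $W=\nabla^j(A\nabla_jY)+D\,O(K)+O(K)$, then
$$\int\omega(W,Y)\geq\|A\nabla Y\|^2-C(K+\sigma\|w\|)\big(\|w\|+\|A\nabla Y\|\big).$$
\end{itemize}
\end{lem}

\begin{proof}
Let $X=Qw$ and $Z=X+JY$. We write $\approx$ for equality up to multilinear terms with bounded coefficients which contain no derivative of $w$. We have $\overline\nabla_UZ\approx\nabla_UX+J\nabla_UY$, so
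\begin{align*}
(g'w)(U,V)&\approx g(\nabla_UX+A\nabla_UY,V)+g(\nabla_VX+A\nabla_VY,U),\\
(\omega'w)(U,V)&\approx g(A\nabla_UX-\nabla_UY,V)-g(A\nabla_VX-\nabla_VY,U).
\end{align*}
For fixed $v$, the vector $\iota_{u*}Qv+J\iota_{u*}Pv$ is a fibre derivative of $\Phi$, so it does not depend on $Du$. Differentiating it in the direction $w$ and taking the $JTL$ component gives
$$(P'w)v\approx-\nabla_{Qv}Y-\nabla_{Pv}X .$$
Now differentiate the identity $g(PS\eta,\cdot)=\eta$, and put $v=S\eta$, so that $Pv=\eta^\sharp$. The terms $\nabla_{\eta^\sharp}X$ cancel, leaving
$$g(P(S'w)\eta,Y)\approx g(\nabla_{Qv}Y,Y)-\eta(\nabla_YX)-\eta(A\nabla_YY)-g(A\nabla_{\eta^\sharp}Y,Y).$$
The first term is a derivative of $\frac12|Y|^2$ along $Qv$, so its integral is at most $C\|\eta\|_{C^1}\|w\|^2$ in absolute value. The second has integral $\int\big(\eta(X)\Div Y+(\nabla_Y\eta)(X)\big)$. The last two contain $A\nabla Y$. This proves (a).

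Similarly,
$$(\omega'w)(b,Y)\approx-g(\nabla_bX,AY)-g(\nabla_bY,Y)-g(A\nabla_YX-\nabla_YY,b).$$
Integrate by parts along $b$ in the first two terms and along $Y$ in the third. The only derivatives of $w$ which remain are $A\nabla_bY$ and $\Div Y$. Since $\|b\|_{C^1}\leq C\sigma$, we obtain (b).

For (c), write $\omega(W,Y)=-g(W,AY)$ and integrate by parts, using $|AY|+|\nabla(AY)-A\nabla Y|\leq C\sigma|w|$.
\end{proof}

\begin{cor}\label{linear.cor}
If $\kappa$ is held fixed in the differentiation, then $(F'w,w)_u\leq C(1+m)\|w\|^2$.
\end{cor}

\begin{proof}
We have
$$-(F'w,w)_u=((S'w)\chi,w)_u+\int(\xi'w)(Y)+\kappa\int(\omega'w)(b,Y)+\kappa\int\omega(b'w,Y).$$
By \eqref{varxi.eq}, the second term is at least $\|\Div Y\|^2-C\|w\|[w]$. Lemma \ref{first.lem} applies to the others, with $K=\|w\|$ in (c). The sum is therefore at least
$$\|\Div Y\|^2+\kappa\|A\nabla Y\|^2-C\|w\|\big([w]+(\|\xi\|_{C^0}+\kappa)\|A\nabla Y\|\big).$$
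Completing squares gives the result.
\end{proof}

\subsection{Higher derivatives}

The next estimate is stated with an artificial viscosity $\nu$, for use in $\S$\ref{exist.s}. The precise form of its right-hand side is needed in $\S$\ref{stab.s}.

\begin{prop}\label{energy.prop}
Let $\nu\in[0,1]$ and let $u\in\cU$ solve $\partial_tu=F-\nu D^*Du$, where $\kappa$ is a bounded, piecewise continuous function of $t$. Then, for $s\geq3$,
\begin{equation}\label{E1.eq}
\frac{\d}{\d t}E_s+\kappa\cA_s^2+c\|\xi\|_{s-1}^2\leq C_0E_s+C\big(1+N_s\|\xi\|_{s-1}+(m+\nu)N_s^2\big).
\end{equation}
In particular $\frac{\d}{\d t}E_s\leq C(1+m)E_s$.
\end{prop}

\begin{proof}
Let $|I|=s$ and write $I=(i,I')$, so that $D_I=D_{e_i}D_{I'}$. Put
$$\cR=N_s\|\xi\|_{s-1}+mN_s^2+(\|\xi\|_{C^0}+\kappa\sigma)N_s\cA_s .$$

\emph{Preliminary bounds.} Set $\phi_I=(D_{I'}\xi)(e_i)$. By \eqref{M2.eq} and the form of the second order part of $\xi'$,
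\begin{equation}\label{phi.eq}
\Div Y_I=-\phi_I+O(N_s),\qquad\text{so}\qquad [w_I]\leq C(N_s+\|\xi\|_{s-1}).
\end{equation}
Since $b=Ah$, Moser's inequality gives $D_{I'}b=AD_{I'}h+O(\sigma N_s)$. Hence
\begin{equation}\label{b.eq}
D_{I'}b=g^{jk}APD_jD_kw_{I'}+O(\sigma N_s).
\end{equation}
The leading term is a combination of the tensors $A\nabla Y_{(l,I')}$, up to $O(N_s)$. Therefore
\begin{equation}\label{beta.eq}
\|b\|_{s-1}\leq C(\cA_s+N_s),\qquad \|\beta\|_{s-1}\leq C\sigma(\cA_s+N_s),\qquad\|\beta\|_{C^1}\leq C\sigma .
\end{equation}

\emph{Removing $S$.} By \eqref{M1.eq}, \eqref{M3.eq} and \eqref{beta.eq},
$$D_I(S\chi)=SD_I\chi+(S'w_I)\chi+O\big(\|\xi\|_{s-1}+\kappa\sigma\cA_s+mN_s\big).$$
Lemma \ref{first.lem}(a) and \eqref{phi.eq} then give
\begin{equation}\label{step1.eq}
(D_IF,w_I)_u\leq-\int(D_I\xi)(Y_I)-\kappa\int(D_I\beta)(Y_I)+C\cR .
\end{equation}

\emph{The Maslov term.} For any $1$-form $\eta$ we have $D_e\eta=\d(\eta(e))+e\lrcorner\d\eta-\eta(De)$. Taking $\eta=D_{I'}\xi$ and using \eqref{dxi.eq},
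$$D_I\xi=\d\phi_I+e_i\lrcorner D_{I'}(\iota_u^*\varrho)+O(\|\xi\|_{s-1}).$$
By \eqref{phi.eq},
$$\int\d\phi_I(Y_I)=-\int\phi_I\Div Y_I\geq\|\phi_I\|^2-CN_s\|\xi\|_{s-1}.$$
Moreover $\sum_I\|\phi_I\|^2\geq c\|\xi\|_{s-1}^2-C$.

Next, \eqref{M1.eq} with $s-1$ in place of $s$ gives $\|D_{I'}(\iota_u^*\varrho)\|\leq C_0\|Dw_{I'}\|+CN_{s-1}$. Also $\sum_{I'}\|Dw_{I'}\|^2\leq C_0E_s$. So the terms containing $\varrho$ contribute at most $C_0E_s+CN_{s-1}N_s$ in total, and this is at most $(C_0+1)E_s+C$. Thus
\begin{equation}\label{step2.eq}
\sum_I\int(D_I\xi)(Y_I)\geq c\|\xi\|_{s-1}^2-C_0E_s-C(1+\cR).
\end{equation}

\emph{The correction.} By \eqref{M1.eq}, \eqref{M3.eq} and \eqref{beta.eq},
$$D_I\beta=(D_Ib)\lrcorner\omega+b\lrcorner(\omega'w_I)+O\big(\sigma(\cA_s+N_s)\big).$$
Apply $D_{e_i}$ to \eqref{b.eq}. Since $\|g^{jk}AP\|_{C^2}\leq C\sigma$, we can write the result as
$$D_Ib=\nabla^j(A\nabla_jY_I)+D\,O(\sigma N_s)+O(\sigma N_s).$$
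Lemma \ref{first.lem}(b) and (c) now give
\begin{equation}\label{step3.eq}
\kappa\sum_I\int(D_I\beta)(Y_I)\geq\kappa\cA_s^2-C\cR .
\end{equation}

\emph{Conclusion.} The time derivative of the inner product $(\cdot,\cdot)_u$ contributes at most $C_0E_s$, because $\|\partial_tu\|_{C^1}\leq C_0$. After integration by parts, the artificial viscosity contributes at most
$$-c\nu\|u\|_{s+1}^2+C\nu(\|u\|_{s+1}+N_s)N_s\leq C\nu N_s^2 .$$
Add these to twice the sum of \eqref{step1.eq} over $I$, and use \eqref{step2.eq} and \eqref{step3.eq}. Finally,
$$C(\|\xi\|_{C^0}+\kappa\sigma)N_s\cA_s\leq\kappa\cA_s^2+CmN_s^2$$
by \eqref{m.eq}. This proves \eqref{E1.eq}.
\end{proof}

\section{Short-time existence}\label{exist.s}

Fix $s_0=4n+27$. Sobolev embedding and interpolation give
\begin{equation}\label{interp.eq}
\|f\|_{C^3}\leq C\|f\|_0^{7/8}\|f\|_{s_0-2}^{1/8}.
\end{equation}
From now on constants may also depend on an upper bound for $\|u\|_{s_0}$. For the normalised flow $\kappa$ is then comparable to $\|\xi\|^{3/2}$. Hence \eqref{interp.eq} gives
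\begin{equation}\label{mN.eq}
\|\xi\|_{C^0}^2\leq C\kappa\|\xi\|^{1/4},\qquad m\leq C\|\xi\|^{1/4}.
\end{equation}
In particular $m\leq C$ for both flows.

\begin{thm}\label{main.thm}
Let $(J_t,\bom_t)$, $t\in[0,T_0)$, be a smooth family of almost K\"ahler structures on $M^{2n}$, with $n$ arbitrary. Let $\iota_0:L\to M$ be a compact immersion which is totally real for $J_0$. Then the local flow and the normalised flow each have a unique solution $\iota_t$ with initial value $\iota_0$ on some interval $[0,T)$.

If the ambient structure moves by symplectic curvature flow, then $\iota_t^*\bom_t=\iota_0^*\bom_0$ for all $t\in[0,T)$.
\end{thm}

\begin{proof}
The last statement is Proposition \ref{conserve.prop}. For the rest it suffices to treat the first equation in \eqref{graph.eq}. We may take $\iota_\circ=\iota_0$, but we allow any smooth initial value $u_0$ in the interior of $\cU$. Write $F_\kappa(u)$ for $F$, and $\kappa[u]$ for the value of $\kappa$ prescribed by Definition \ref{flow.dfn}.

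\emph{Existence.} Let $\nu\in(0,1)$. On the successive intervals $[j\nu,(j+1)\nu]$ we solve
$$\partial_tu=F_{\kappa_j}(u)-\nu D^*Du,\qquad \kappa_j=\kappa[u(j\nu)]+\nu .$$
By \eqref{symbol.eq}, the symbol of this quasilinear system is conjugate to a positive definite symmetric matrix. So the system is parabolic in the sense of Petrovskii. By the standard theory \cite[Chapter 15]{Tay} it has a smooth short-time solution, which continues while $u$ stays a definite distance inside $\cU$ and all its Sobolev norms stay bounded.

Suppose that $\|u\|_{s_0}\leq R$ up to the current time. Then $\|\partial_tu\|_{C^2}\leq C$. Hence on the $j$th interval
$$\|\xi(t)\|_{C^0}^2\leq2\|\xi(j\nu)\|_{C^0}^2+C\nu^2\leq C\kappa_j .$$
The last step uses \eqref{mN.eq} for the normalised flow and is trivial for the local flow. So $m\leq C$ independently of $\nu$, and Proposition \ref{energy.prop} gives $\frac{\d}{\d t}E_s\leq CE_s$ for every $s\geq3$.

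Choose $R$ large compared with $\|u_0\|_{s_0}$. The case $s=s_0$ gives a time $T>0$ during which $\|u\|_{s_0}\leq R$ and $u$ stays a definite distance inside $\cU$. This time depends on $u_0$ only through $\|u_0\|_{s_0}$ and its distance from $\partial\cU$, and it does not depend on $\nu$. The other values of $s$ then bound $u$ and $\partial_tu$ in every Sobolev norm on $[0,T]$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^0([0,T];H^s)$ for every $s$ as $\nu\to0$. The step functions $\kappa_j$ converge uniformly to $\kappa[u]$. The limit solves \eqref{graph.eq} and is $C^1$ in time with values in $C^\infty$.

\emph{Uniqueness.} Let $u_1,u_2$ be two solutions on a compact time interval. Put $w=u_2-u_1$ and $\kappa_i=\kappa[u_i]$. Constants may now depend on any number of derivatives of the $u_i$.

We claim that $|\kappa_2-\kappa_1|\leq C\|w\|_0$. Only the normalised flow needs proof. Differentiate along the segment from $u_1$ to $u_2$, and integrate by parts to remove all derivatives from $w$. The derivative of $\|h\|^2$ is then at most $C\|w\|_0$ in absolute value. That of $\|\xi\|^2$ is at most $C\|\xi\|_2\|w\|_0\leq C\|\xi\|^{1/2}\|w\|_0$, by interpolation. So the derivative of $\|\xi\|^{3/2}$ is at most $C\|w\|_0$ wherever $\|\xi\|\neq0$. The claim follows.

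Taylor's formula and interpolation now give
$$\partial_tw=F_{\kappa_1}'(u_1)w+O\big(|\kappa_2-\kappa_1|+\|w\|_{C^2}\|w\|_2\big)=F_{\kappa_1}'(u_1)w+O(\|w\|_0).$$
By Corollary \ref{linear.cor}, $\frac{\d}{\d t}(w,w)_{u_1}\leq C(w,w)_{u_1}$. Hence $w=0$ if $w(0)=0$.
\end{proof}

Differentiating the equation shows that solutions of the local flow are smooth in time. The same holds for the normalised flow while $\xi\not\equiv0$.

For Lagrangian data the correction disappears, so the Einstein condition in \cite[Corollary 7.4]{LP} can be replaced by the coupling.

\begin{cor}
Along any solution of SCF, the Maslov flow has a unique short-time solution from every compact Lagrangian immersion.
\end{cor}

\begin{proof}
By Proposition \ref{conserve.prop}, any solution of \eqref{flow.eq} with Lagrangian data stays Lagrangian, so it has $H^\omega=0$. Hence the Maslov flow and the local flow have the same solutions with such data.
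\end{proof}

\begin{prop}\label{cont.prop}
Let $M$ be compact, and let $\iota_t$ solve the local flow on $[0,T)$ with $T<T_0$. If $|\II|+|\nabla\II|+\rho_J^{-1}$ is bounded on $L\times[0,T)$, then the solution extends beyond $T$.
\end{prop}

\begin{proof}
The velocity and its first covariant derivative are bounded. So the induced metrics are uniformly equivalent, and $t\mapsto\iota_t$ is Lipschitz in the $C^1$ topology. The hypotheses also give a uniform lower bound for the radius of the ball $\cU$ associated with $\iota_\circ=\iota_{t_1}$.

If $t_1$ is close to $T$, the solution on $[t_1,T)$ is therefore given by sections $u$ in the ball of half that radius. The bounds on $\II$ and $\nabla\II$ control $\|u\|_{C^3}$, and hence $m$, since $\kappa$ is a positive constant. Proposition \ref{energy.prop} then bounds every $E_s$. So $u$ and $\varphi$ converge smoothly as $t\to T$, and Theorem \ref{main.thm} continues the solution.
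\end{proof}

\section{Stability in K\"ahler--Einstein manifolds}\label{stab.s}

In this section $M$ is a fixed K\"ahler--Einstein manifold with $\varrho=\lambda\bom$.

\begin{thm}\label{stab.thm}
Suppose that $\lambda\leq0$, and let $\iota_\circ:L\to M$ be a compact critical point of the $J$-volume. There is a $C^\infty$ neighbourhood of $\iota_\circ$ such that, from every $\iota_0$ in it, the normalised flow exists for all time. It converges, exponentially fast in every $C^k$ norm, to a critical point $\iota_\infty$.
\begin{itemize}
\item If $\lambda=0$, then $\iota_\infty^*\bom=\iota_0^*\bom$.
\item If $\lambda<0$, then $\iota_\infty$ is a reparametrization of $\iota_\circ$, and the same conclusions hold for the local flow.
\end{itemize}
\end{thm}

The flow does not smooth all directions, so decay of $\|\xi\|$ does not by itself give convergence. Instead we show that $\|u\|_s$ grows at most exponentially, at a rate independent of $s$, and then interpolate. The term $N_s\|\xi\|_{s-1}$ in \eqref{E1.eq} is the obstacle, since its coefficient depends on $s$. We remove it using the parabolic equation satisfied by $\xi$.

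\subsection{Growth of the higher derivatives}

\begin{lem}\label{growth.lem}
For each $s\geq3$ there is $m_s>0$ with the following property. If $u$ solves \eqref{graph.eq} on $[t_1,t_2]$, with $\|u\|_{C^3}\leq1$ and $m\leq m_s$, then
$$N_s(t)\leq CN_s(t_1)\,e^{C_0(t-t_1)} .$$
Here $C$ and $C_0$ do not depend on $t_1,t_2$, and $C_0$ does not depend on $s$.
\end{lem}

\begin{proof}
The velocity of $\iota_u$ is $QF+J\cY$. By \eqref{varxi.eq} and \eqref{hook.eq},
$$\partial_t\xi=\d\big(\Div\xi^\sharp+\kappa\Div\beta^\sharp+\xi(QF)\big)+\lambda(AQF-\cY)^\flat .$$
Since $\d\xi=\lambda\omega$, we have $D_l\xi_k=D_k\xi_l+\lambda\omega_{lk}$. Commuting derivatives in $\d\Div\xi^\sharp$ therefore gives
$$\partial_t\xi=D_j(g^{jk}D_k\xi)+Df_1+f_0 ,$$
where $Df_1$ is a contraction of the derivative of a tensor $f_1$. Both $f_0$ and $f_1$ are sums of terms of four kinds:
\begin{itemize}
\item $\xi$ times a quasilinear tensor;
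\item a first order tensor;
\item $\chi$ times a first order tensor;
\item $\kappa\Div\beta^\sharp$.
\end{itemize}
We have $\|\beta\|_{s-2}\leq C\sigma N_s$. So Moser's inequalities and \eqref{beta.eq} give
$$\|f_0\|_{s-2}+\|f_1\|_{s-2}\leq C\big(\|\xi\|_{s-2}+N_{s-1}+mN_s+\kappa\sigma\cA_s\big).$$

Apply $D_I$ for $|I|\leq s-2$, pair with $D_I\xi$ in the fixed metric, and integrate by parts. The commutator of $D_I$ with $g^{jk}$, applied to $D\xi$, is $O(\|\xi\|_{s-2}+N_{s-1})$. We may assume $m\leq1$. We have $(\kappa\sigma)^2\leq Cm\kappa$, and $\|\xi\|_{s-2}^2\leq\eta\|\xi\|_{s-1}^2+C(\eta)$ for every $\eta>0$. Hence $G_s=\sum_{|I|\leq s-2}\|D_I\xi\|_0^2$ satisfies
\begin{equation}\label{E2.eq}
\frac{\d}{\d t}G_s+c\|\xi\|_{s-1}^2\leq C\big(N_{s-1}^2+mN_s^2+m\kappa\cA_s^2\big).
\end{equation}

In \eqref{E1.eq}, with $\nu=0$, estimate $CN_s\|\xi\|_{s-1}\leq E_s+C\|\xi\|_{s-1}^2$. Then add a multiple $K_s$ of \eqref{E2.eq}, large enough to absorb $C\|\xi\|_{s-1}^2$. We obtain
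$$\frac{\d}{\d t}(E_s+K_sG_s)\leq C_0E_s+C\big(N_{s-1}^2+mN_s^2\big)+(Cm-1)\kappa\cA_s^2 .$$
Interpolation gives $CN_{s-1}^2\leq E_s+C$. So for $m\leq m_s$, with $m_s$ small, the right-hand side is at most $(C_0+2)E_s+C$. Since $E_s+K_sG_s$ is comparable to $N_s^2$, Gronwall's inequality gives the result.
\end{proof}

\subsection{Decay and convergence}

\begin{proof}[Proof of Theorem \ref{stab.thm}]
We work in a ball $\|u\|_{s_0}\leq r$, with $r$ small, centred at $\iota_\circ$.

\emph{Bounds in terms of $\|\xi\|$.} Suppose first that $\lambda<0$. At $u=0$ we have $P=1$ and $Q=0$, so \eqref{varxi.eq} gives $\xi'w=-\d\Div w-\lambda w^\flat$ there. Hence $\int(\xi'w)(w)\geq|\lambda|\|w\|^2$ at $u=0$. By \eqref{interp.eq}, the Taylor remainder of $\xi$ at $0$ is $O(\|u\|_{C^2}\|u\|_2)=O(r\|u\|_0)$. For small $r$ it follows that
\begin{equation}\label{coercive.eq}
\|u\|_0\leq C\|\xi\|\qquad\text{if }\lambda<0 .
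\end{equation}
Since $\iota_\circ$ is minimal Lagrangian, $A$ and $h$ vanish at $u=0$. So $\sigma\leq C\|u\|_{C^3}\leq C\|\xi\|^{7/8}$ and $\|b\|_{C^1}\leq C\sigma^2$.

These bounds deal with the local flow, and \eqref{kappa.eq} and \eqref{mN.eq} deal with the normalised flow. In every case covered by the theorem,
\begin{equation}\label{small.eq}
m\leq C\|\xi\|^{1/4},\qquad\kappa\|b\|_{C^1}\leq C\|\xi\|^{3/2}.
\end{equation}

\emph{Decay of $\|\xi\|$.} This norm does not depend on the parametrization, so we compute along \eqref{flow2.eq}. By \eqref{varxi.eq},
$$\partial_t\xi=\d\big(\Div\xi^\sharp+\kappa\Div(Ab)-\kappa\xi(b)\big)+\lambda\xi .$$
The time derivatives of $g$ and $\vol_J$ are bounded by $Cm$. Using \eqref{small.eq}, we find
$$\frac12\frac{\d}{\d t}\|\xi\|^2\leq-\frac12\|\Div\xi^\sharp\|^2+\lambda\|\xi\|^2+C\|\xi\|^{9/4}.$$
If $\lambda=0$, then \eqref{varxi.eq}, integrated along the segment from $0$ to $u$, shows that $\xi$ is exact. The Poincar\'e inequality then gives $\|\Div\xi^\sharp\|\geq c\|\xi\|$. So in all cases, for $r$ small, there is $\delta>0$ such that
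\begin{equation}\label{decay.eq}
\|\xi(t)\|\leq e^{-\delta t}\|\xi(0)\|
\end{equation}
as long as $u$ stays in the ball.

\emph{Long-time existence.} Let $W=(F,\kappa b)$. Then $\|W\|_0\leq C\|\xi\|$ by \eqref{small.eq}, and $\|W\|_{s-2}\leq CN_s$. Given $k$, choose $s(k)\geq s_0$ so large that $\vartheta=k/(s(k)-2)$ satisfies $\vartheta\leq\frac12$ and $\vartheta C_0\leq\frac\delta4$. Here $C_0$ is the constant of Lemma \ref{growth.lem}; this choice is possible because $C_0$ does not depend on $s$.

We may assume $\|\xi(0)\|\leq1$. If $m\leq m_{s(k)}$ from time $t_1$ onwards, then interpolation, Lemma \ref{growth.lem} and \eqref{decay.eq} give
\begin{equation}\label{W.eq}
\|W(t)\|_k\leq C\|W\|_0^{1-\vartheta}\|W\|_{s(k)-2}^{\vartheta}\leq CN_{s(k)}(t_1)\,\|\xi(0)\|^{1/2}e^{-\delta t/4},\qquad t\geq t_1 .
\end{equation}

Take $k=s_0$, and suppose that $u_0$ is small in $H^{s(s_0)}$. By \eqref{small.eq} and \eqref{decay.eq} we may take $t_1=0$. Integrating \eqref{W.eq} gives
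$$\|u(t)\|_{s_0}\leq\|u_0\|_{s_0}+C\|\xi(0)\|^{1/2}<r/2 .$$
So $u$ never leaves the ball. The existence time in the proof of Theorem \ref{main.thm} is uniform on the ball, so the solution exists for all time.

\emph{Convergence.} Since $m\to0$, estimate \eqref{W.eq} applies for every $k$, with a suitable $t_1=t_1(k)$. Thus both right-hand sides in \eqref{graph.eq} decay exponentially in every $C^k$ norm. It follows that $u$, $\varphi$ and $\varphi^{-1}$ converge smoothly and exponentially. The limit immersion has $\xi=0$ by \eqref{decay.eq}. If $\lambda=0$, it has the same $\omega$ as $\iota_0$ by Proposition \ref{conserve.prop}. If $\lambda<0$, then $u\to0$ by \eqref{coercive.eq}.
\end{proof}

\begin{remark}
The condition $\lambda\leq0$ is sharp when $n\geq2$. If $\lambda>0$ then $\omega_t=e^{\lambda t}\omega_0$, so no non-Lagrangian solution can converge smoothly as $t\to\infty$.
\end{remark}

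\section{An obstruction for local flows}\label{nogo.s}

We now ask whether a local equation can do the work of the normalised flow.

\begin{dfn}
A \emph{natural quasilinear flow} in K\"ahler manifolds is an equation $\partial_t\iota=\mathcal B(T_xL)\II$. Here $\mathcal B(\pi):S^2\pi^*\otimes\pi^\perp\to\C^n$ is a linear map which depends smoothly and $\mathrm U(n)$-equivariantly on the totally real $n$-plane $\pi\subset\C^n$.
\end{dfn}

The Maslov flow and the local flow are examples. So is the flow by the unique normal vector field satisfying \eqref{constraint.eq}.

\begin{thm}\label{nogo.thm}
Let $n\geq3$. Consider a natural quasilinear flow whose velocity satisfies \eqref{constraint.eq} and is tangent to $L$ at every point where $\xi$ vanishes. Then there is a smooth compact solution in a flat K\"ahler manifold, defined on some interval $[0,T]$, along which the linearised flow is ill-posed.

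More precisely, the linearised flow has a sequence of smooth solutions whose $JTL$ components $JY_N$ satisfy
$$\frac{\|Y_N(t)\|_{H^{-s}}}{\|Y_N(0)\|_{H^s}}\to\infty\qquad\text{for every $s$ and every $t\in(0,T]$.}$$
\end{thm}

\begin{proof}
\emph{The form of the flow.} The tangential part of the velocity only reparametrizes solutions, so we discard it and consider $\partial_t\iota=J\cY$. Put $V=-\xi^\sharp$. By \eqref{dxi.eq} and \eqref{varxi.eq}, the map $\II\mapsto V$ is linear and surjective. By hypothesis $\cY$ vanishes on its kernel. Hence $\cY=\Sigma V$, for an endomorphism $\Sigma$ which depends smoothly and equivariantly on the tangent plane. By \eqref{hook.eq}, $\Sigma-1$ takes values in the image of $A$.

At a plane $\pi\oplus\R^{n-3}\subset\C^3\oplus\C^{n-3}$, equivariance under $-1$ on the second factor shows that $\Sigma$ preserves $\pi$. Taking products with a flat Lagrangian torus, we may therefore assume $n=3$.

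A non-Lagrangian totally real $3$-plane splits as $\ker A\oplus\pi_2$, with $A^2=-a^2$ on $\pi_2$ and $0<a<1$. The number $a$ determines the plane up to $\mathrm U(3)$, and its stabiliser contains $\mathrm O(1)\times\mathrm{SO}(2)$. Hence
$$\cY=V+fAV,\qquad f=f_1(a)+f_2(a)A ,$$
for smooth real functions $f_1,f_2$. Define functions $k_1,k_2$ of $a$ by the identity $A+(1-a^2)f=k_1+k_2A$ on $\pi_2$.

\emph{A solution.} Let $L=(\R/4\pi\Z)^3$ and $M=\C^2\times(\C/4\pi\Z[i])$. For $\tau>0$ set
$$\iota(x)=\big(\sqrt{2\tau}\,e^{i(x_1+x_2)/2},\ \sqrt{2\tau}\,e^{i(x_1-x_2)/2},\ x_3+ix_2\big).$$
Then
$$g=\tau\,\d x_1^2+(1+\tau)\d x_2^2+\d x_3^2,\qquad\omega=\d x_3\wedge\d x_2,\qquad\xi=-\d x_1,\qquad V=\tau^{-1}\partial_1 .$$
Moreover $A\partial_1=0$, $A\partial_2=-\partial_3$ and $A\partial_3=a^2\partial_2$, with $a^2=1/(1+\tau)$. Since $AV=0$, we obtain a solution by taking $\dot\tau=-1$. Every value of $a\in(0,1)$ occurs for some $\tau$.

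\emph{The linearised flow.} Let $X+JY$ be a variation. Differentiating $\partial_t\iota=J\iota_*\cY$ and using reparametrization invariance gives
$$\partial_tX=[Y,\cY],\qquad\partial_tY=\delta\cY,$$
where $\delta$ denotes variation in the direction $JY$. So it suffices to solve for $Y$.

The density $\vol_J$ has constant coefficients, and $\delta\xi=-\d\Div Y$ and $\delta\omega=-\d Y^\flat$. Direct calculation, using $V\lrcorner\omega=0$, gives
$$(\delta g)(V,\cdot)=\omega(\partial_VY,\cdot)-Y^1\d x_1-Y^2\d x_2 .$$
Therefore
\begin{align*}
\delta V&=\nabla\Div Y-A\,\partial_VY+\tau^{-1}Y^1\partial_1+a^2Y^2\partial_2,\\
\delta(AV)&=A\,\delta V-\partial_VY+\nabla Y^1 ,
\end{align*}
and $\delta\cY=\delta V+f\,\delta(AV)$. Write $Y=Y^1\partial_1+U$ with $U\in\pi_2$, and let $\nabla'$ be the gradient in $x_2,x_3$. The linearised flow is
\begin{equation}\label{lin.eq}
\begin{aligned}
\tau\,\partial_tY^1&=\partial_1\Div Y+Y^1,\\
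\partial_tU&=(1+fA)\big(\nabla'\Div Y+a^2Y^2\partial_2\big)-\tau^{-1}(k_1+k_2A)\partial_1U+f\nabla'Y^1 .
\end{aligned}
\end{equation}
We construct complex solutions of frequency $N\in\mathbb N$ and take real parts. Below, $O(\cdot)$ denotes a bound which is uniform in $N$.

\emph{Case 1: $k_2\not\equiv0$.} Choose a time interval on which $k_2\neq0$. Take $Y^1=0$ and $U=\hat U(t)e^{iNx_1}$, so that $\Div Y=0$. Then \eqref{lin.eq} becomes
$$\partial_t\hat U=-iN\tau^{-1}(k_1+k_2A)\hat U+O(|\hat U|).$$
The Hermitian form $\cQ=-\mathrm{sign}(k_2)\langle iA\hat U,\hat U\rangle$ satisfies
$$\dot\cQ=2N\tau^{-1}|k_2|a^2|\hat U|^2+O(|\hat U|^2).$$
The form is indefinite, so we can start with $\cQ=1$ and $\hat U$ bounded. For large $N$ we then have $\cQ\geq e^{cNt}$.

\emph{Case 2: $k_2\equiv0$.} Write $k=k_1$. On $\pi_2$ we have $f=(k-A)/(1-a^2)$ and $1+fA=(1+kA)/(1-a^2)$. Note also that $a^2/(1-a^2)=1/\tau$. Fix a compact time interval, and an integer $l$ larger than the maximum of $k$ on it. Take
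$$Y=\big(\alpha_1\partial_1+\alpha_2\partial_2+(\alpha_3-l\alpha_2)\partial_3\big)\exp\Big(iN\Big(x_1+lx_2+x_3-\int_0^t\frac k\tau\Big)\Big),$$
with $\alpha_j=\alpha_j(t)$. Let $e=iN(\alpha_1+\alpha_3)+k\alpha_1$, which is the amplitude of $\Div Y+kY^1$. Then \eqref{lin.eq} becomes
\begin{align*}
\tau\dot\alpha_1&=iNe+\alpha_1,\\
\tau\dot\alpha_2&=iN(l+k)e+\alpha_2-iN(1+k^2)\alpha_1,\\
\tau\dot\alpha_3&=iN(1+\tau+l^2)e+(l-k)\alpha_2 .
\end{align*}
With $\Lambda=2+\tau+l^2$, these imply
$$\tau\dot e=-N^2\Lambda e+iN(l-k)\alpha_2+O\big(N(|\alpha_1|+|e|)\big).$$

Put $\mu=(l-k)/\Lambda>0$, and introduce the variables
$$B=N^{-1/2}\alpha_2,\qquad z=iN^{1/2}e+\mu B,\qquad y=(\alpha_1,B,z).$$
The system becomes
\begin{align*}
\tau\dot\alpha_1&=N^{1/2}(z-\mu B)+O(|y|),\\
\tau\dot B&=-iN^{1/2}(1+k^2)\alpha_1+O(|y|),\\
\tau\dot z&=-N^2\Lambda z+O(N^{3/2}|y|).
\end{align*}
Set $\cQ=\Ree\big((i-1)\overline{\alpha_1}B\big)-N^{-1}|z|^2$. Then
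$$\tau\dot\cQ=N^{1/2}\big(\mu|B|^2+(1+k^2)|\alpha_1|^2\big)+2N\Lambda|z|^2+O\big(N^{1/2}|z||y|+|y|^2\big).$$
For large $N$ this is at least $cN^{1/2}|y|^2$, while $\cQ\leq|y|^2$. Starting from $y=(1,-1,0)$, where $\cQ=1$, we obtain $|y(t)|^2\geq e^{cN^{1/2}t}$.

In both cases the Sobolev norms of $Y$ are comparable to $|\hat U|$ or $|y|$ up to powers of $N$. The growth we have found exceeds every power of $N$, which proves the theorem.
\end{proof}

\paragraph{Concluding remarks.}
The tangency hypothesis in Theorem \ref{nogo.thm} also follows from pointwise monotonicity of the $J$-volume, that is, from the inequality $\xi(\cY)\leq0$ on all $2$-jets. Indeed, suppose $\xi(\II_0)=0$. Applying the inequality to $\II_1+t\,\II_0$ for all real $t$ shows that $\xi(\II_1)$ annihilates $\cY(\II_0)$ for every $\II_1$. Hence $\cY(\II_0)=0$.

Thus, for $n\geq3$, a quasilinear second order flow satisfying \eqref{constraint.eq} cannot be local, linearly well-posed and pointwise monotone at once. The Maslov flow has the first and third properties. The local flow has the first two, by Corollary \ref{linear.cor}. The normalised flow gives up locality, through the single number $\kappa$, and is well-posed and decreases the $J$-volume.

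\end{document}
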